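\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Secure Degrees of Freedom of One-hop Wireless Networks\\ without Global Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment makes the degrees of freedom (d.o.f.) of a $K$-user one-hop wireless network grow linearly in $K$, even when all messages are confidential. The known schemes require transmitters to know the gains of links that they cannot measure. We determine, to within constant factors, how much of this knowledge is necessary under i.i.d.\ fading. Each transmitter knows its own outgoing gains perfectly, and the transmitters share an arbitrary function of all the gains at rate $\phi\cdot\frac12\log P$. We show that every one-hop network with $K$ single-antenna transmitters and receivers has $O(\log K+\sqrt\phi)$ sum d.o.f., for all codes and with or without secrecy. Thus, perfect local knowledge alone gives at most $O(\log K)$ d.o.f., and linear growth requires sharing on the order of $K^2$ real numbers per channel use. The bound holds even under nested knowledge, where transmitter $i$ also knows all gains of transmitters $1,\ldots,i-1$. In that model we prove that the sum d.o.f.\ and the sum secure d.o.f.\ are both $\Theta(\log K+\sqrt\phi)$ for all $\phi\le K^2$. Under local knowledge the same law holds for $\phi\ge\log^2K$. Our converse rests on a \emph{leakage penalty}: a signal cannot avoid the room that independent interference leaves at many receivers. For constant gains, we show that local knowledge limits the interference channel to $2\sqrt K+2$ d.o.f.
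\end{abstract}

\section{Introduction}

We study the channel knowledge that lies behind the d.o.f.\ of one-hop wireless networks. Xie and Ulukus \cite{onehop} found the exact secure d.o.f.\ of wiretap, broadcast, two-user interference and multiple access networks by aligning cooperative jamming signals with message signals. They later showed that the $K$-user interference channel with confidential messages has $\frac{K(K-1)}{2K-1}$ sum secure d.o.f.\ \cite{unified}. Without secrecy, the interference channel has $\frac K2$ d.o.f.\ \cite{cj,real} and the $X$ network has $\frac{K^2}{2K-1}$ \cite{xnet}. In the schemes behind these three formulas, each transmitter uses nearly all of the $K^2$ channel gains.

A transmitter can learn its own outgoing gains by reciprocity. It can learn the other gains only if someone sends them to it. It is therefore important to know whether they are really needed, and there is some evidence that they may not be. The wiretap channel with $M$ helpers keeps its $\frac M{M+1}$ secure d.o.f.\ when each transmitter uses only its gain to the legitimate receiver \cite{blind}. The secure d.o.f.\ of the interference channel remains linear in $K$ when the gains of an external eavesdropper are unknown \cite{nocsit}. Local knowledge also suffices for $\frac{2K}{K+1}$ d.o.f.\ in the $X$ network with two receivers \cite{lth}.

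Existing converses do not answer the question. Davoodi and Jafar \cite{ais} proved that the d.o.f.\ collapses when the gains are known only to finite precision. Their argument needs the gains to remain uncertain given the inputs, whereas here every gain is known exactly to the transmitter that uses it. The local view bounds of \cite{view} concern the worst case over the unknown gains, and not random gains. On the achievability side, broadcasting on the order of $K^2\log P$ bits per channel realization is known to preserve linear growth \cite{bt,kv}. To our knowledge, it was not known whether this overhead is necessary, or whether local knowledge alone permits linear growth.

We start with i.i.d.\ fading. In addition to local knowledge, we give all transmitters an arbitrary random variable $F$ that carries $\phi\cdot\frac12\log P$ bits per channel use about the gains. It may consist of quantized gains, precoders computed by a central controller, a schedule, or the transcript of an interactive exchange of channel information. We show that
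\begin{equation}
\text{sum d.o.f.}\le108\log K+17\sqrt\phi \label{eq:main}
\end{equation}
for every one-hop network. In particular, if each transmitter is sent $b$ real numbers per channel use, then $\phi\le Kb$, and linear growth forces $b=\Omega(K)$.

Our converse has two key steps. First, we measure the \emph{room} that interference leaves at a receiver, on every set of times and signal levels. We show that if the receivers together have $\lambda$ units of room per signal dimension, then a new signal must consume room in proportion to $\lambda$ times its own entropy, however it depends on its own gains. Second, we switch the transmitters on one at a time. A bounded amount of rate halves the remaining room, and the room can be halved only $\log K$ times. Shared information weakens the first step by an amount proportional to $\phi/\lambda$, which leads to the square root.

We then show that both terms in \eqref{eq:main} are necessary, even with confidential messages. The term $\sqrt\phi$ is achieved by letting about $\sqrt\phi$ users align. The converse remains valid under nested knowledge, and for that model we give a recursive scheme that achieves $(1-o(1))\ln K$ secure d.o.f.\ with $\phi=0$. Each transmitter in this scheme removes only a small fraction of the room that its predecessors left. Finally, we return to the constant gains of \cite{onehop,unified} and prove, by a symmetry argument, that local knowledge rules out linear growth in the interference channel there as well.

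Several of our tools have earlier sources. The comparison of two inputs that produce the same outputs is modeled on the aligned image sets of \cite{ais}. Our chains of minimizers are principal partitions \cite{fuj}, our sampling of receivers follows matroid sampling \cite{karger}, and the maximizers in Lemma~\ref{lem:leak} resemble the density-restoring partitions of \cite{gpw}. Our precoders use the monomials of \cite{cj} and, within each stage of the recursion, the compound broadcast alignment of \cite{gjw}. Adding secrecy to alignment by random binning goes back to \cite{koy}.

\section{System Model and Definitions}

\subsection{One-hop Networks}

The network is defined by
\begin{equation}
Y_j(t)=\sum_{i=1}^Kg_{ji}(t)X_i(t)+Z_j(t),\qquad j=1,\ldots,K,\quad t=1,\ldots,n
\end{equation}
where $K\ge2$, the noises are i.i.d.\ standard Gaussian, and $\frac1n\sum_t\E[X_i(t)^2]\le P$. The gains lie in $[-1,1]$. Except in Section~\ref{sec:const}, they are i.i.d.\ over $(j,i,t)$ with a density bounded by a constant $f$. We write $\bg_i=(g_{ji}(t))_{j,t}$ for the outgoing gains of transmitter $i$, and $G=(\bg_1,\ldots,\bg_K)$. A signal without a time index is a length-$n$ vector, and products of such vectors are entrywise. Logarithms are to base 2.

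Transmitter $i$ has a uniform message $W_{ji}$ of rate $R_{ji}\ge0$ for each receiver $j$, and the messages are independent. For the purpose of a converse this covers all one-hop networks. Helpers and eavesdroppers are nodes whose messages have rate zero, and a multicast message can be assigned to one of its destinations. In the interference channel, $R_{ji}=0$ for $j\ne i$, and we write $W_i=W_{ii}$ and $R_i=R_{ii}$.

\subsection{Channel Knowledge}

The shared information $F$ may have any joint distribution with $G$. The pair $(G,F)$ is independent of the messages, the noises and the private randomness of the encoders. The receivers know $(G,F)$. The input $X_i$ is a function of the messages and private randomness of transmitter $i$, and of
\begin{itemize}
\item $(\bg_i,F)$, under \emph{local knowledge};
\item $(\bg_1,\ldots,\bg_i,F)$, under \emph{nested knowledge}.
\end{itemize}
In both cases the gains are known for the entire block, as they are when $t$ indexes subcarriers. The converses therefore also cover causal knowledge.

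\subsection{Degrees of Freedom}

We consider families of codes indexed by $P$, with any lengths $n=n(P)$, such that the error probability averaged over the gains vanishes as $P\to\infty$, and
\begin{equation}
\limsup_{P\to\infty}\frac{I(F;G)}{\frac n2\log P}\le\phi
\end{equation}
The sum d.o.f.\ $D_\Sigma$ is the supremum of $\limsup_P\sum_{j,i}R_{ji}/(\frac12\log P)$ over such families. The sum secure d.o.f.\ $D_{s,\Sigma}$ is the same supremum for the interference channel with confidential messages, where we also require
\begin{equation}
\frac1nI\big((W_i)_{i\ne j};Y_j\mid G,F\big)\to0\qquad\text{for every }j
\end{equation}
Clearly $D_{s,\Sigma}\le D_\Sigma$. In our achievable schemes, the error probability and the leakage rate already vanish as $n\to\infty$ for each fixed $P$, as is required in \cite{onehop}.

Let $L=\lceil\frac12\log P\rceil$. Constants in $O(n)$ and $O(n\log L)$ depend only on $K$ and $f$. We write $o(nL)$ for a term of size $O(n\log^2L)$.

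\section{General Converse Results}

In this section, we prove three lemmas about a single transmitter. A \emph{resolution} is a vector $v\in\{0,\ldots,L\}^n$. We write $|v|=\sum_tv_t$ and $\bL=(L,\ldots,L)$, and we compare resolutions entrywise. For $x\in\mathbb R^n$, let
\begin{equation}
x^v=\big(\fl{x_t/2^{v_t}}\big)_{t=1}^n
\end{equation}
which is the part of $x$ above the levels $v$. If $u\le v$, then $x^u$ determines $x^v$.

We work in the following setting. The gains $\gamma=(\gamma_1,\ldots,\gamma_K)$, with $\gamma_j\in[-1,1]^n$, have divergence $\Delta=D(P_\gamma\|Q)$ from their i.i.d.\ law $Q$. The input $X\in\mathbb R^n$ may depend on $\gamma$ in any way. The interference vectors $N_1,\ldots,N_K\in\mathbb Z^n$ are independent of each other and of $(\gamma,X)$. The outputs are $\bar Y_j=N_j+\fl{\gamma_jX}$.

\subsection{Room at a Receiver}

The \emph{room} that an integer random vector $N$ leaves below $v$ is
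\begin{equation}
r_N(v)=|v|-H(N\mid N^v)\in[0,|v|]
\end{equation}
For $u\le v$ we have
\begin{equation}
r_N(v)-r_N(u)=|v|-|u|-H(N^u\mid N^v) \label{eq:incr}
\end{equation}
We write $r_{\bar Y_j|\gamma}$ for the room of the conditional law of $\bar Y_j$ given $\gamma$. The first lemma says that whatever a receiver learns about $X$ is paid for in room.

\begin{lemma}\label{lem:room}
For every resolution $v$,
\[
I(X;\bar Y_j\mid X^v,\gamma)\le r_{N_j}(v)-\E\, r_{\bar Y_j|\gamma}(v)+2n
\]
\end{lemma}

\begin{proof}
Given $(N_j^v,X^v,\gamma)$, each entry of $\bar Y_j^v$ takes at most three values. Since $N_j$ is independent of $(X,\gamma)$,
\begin{align*}
I(X;\bar Y_j\mid X^v,\gamma)&\le I(X;\bar Y_j\mid N_j^v,X^v,\gamma)=H(\bar Y_j\mid N_j^v,X^v,\gamma)-H(N_j\mid N_j^v)\\
&\le H(\bar Y_j\mid\bar Y_j^v,\gamma)+2n-H(N_j\mid N_j^v)\qedhere
\end{align*}
\end{proof}

\subsection{Inputs That the Receivers Confuse}

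For the next two lemmas, we fix $\lambda\ge32$ and a resolution $u$ such that
\begin{equation}
\sum_{j=1}^K\big[r_{N_j}(v)-r_{N_j}(u)\big]\ge\lambda\,(|v|-|u|)\qquad\text{for all }v\ge u \label{eq:rich}
\end{equation}
That is, above $u$ the receivers have $\lambda$ units of room per bit. Let $S$ be a random set of receivers, independent of everything else, that contains each receiver independently with probability $q=32/\lambda$. Intuitively, the receivers in $S$ have enough room to separate any two inputs that differ above $u$. The following lemma makes this precise.

\begin{lemma}\label{lem:conf}
Let $(C,\sigma)$ be a function of $(X,\gamma)$, where $\sigma\ge u$ is a resolution. Let $X'$ be a conditionally independent copy of $X$ given $(C,\sigma,X^\sigma,\gamma,S,\bar Y_S)$. Let $v_t$ be the least integer such that $v_t\ge u_t$ and $|X_t-X'_t|<2^{v_t}$. Then $v\le\sigma$, and
\begin{equation}
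\E\big[|v|-|u|\big]\le\frac{5\Delta}\lambda+\frac1{10}\,\E\big[|\sigma|-|u|\big]+O(n\log L)
\end{equation}
\end{lemma}

\begin{proof}
Since $X^\sigma=X'^\sigma$, we have $v\le\sigma$. The vector $v$ will be correlated with the interference, so we cannot substitute it into \eqref{eq:rich} directly. We first replace \eqref{eq:rich} by a statement about code lengths.

\emph{Step 1: Distributing the room over time.} The vector $N_j^u$ consists of $N_j^\bL$ and the binary digits of $N_j$ in the positions $(t,a)$ with $u_t\le a<L$. For an ordering $\pi$ of these positions, let $c^\pi_{j,t,a}\ge0$ be minus the logarithm of the conditional probability of the digit $(t,a)$, given $N_j^\bL$ and the digits that precede it in $\pi$. For $u_t\le\ell\le L$, put
\[
b^\pi_{j,t}(\ell)=\sum_{a=u_t}^{\ell-1}\big(1-c^\pi_{j,t,a}\big)
\]
This is a function of $N_j^u$. Take any weights $\mu_{t,\ell}\ge0$, let $w_{t,a}=\sum_{\ell>a}\mu_{t,\ell}$, and let $\pi$ list the positions in nondecreasing order of $w$. For each $s\ge0$, the set $\{w>s\}$ is a final segment of $\pi$. It has the form $\{(t,a):u_t\le a<v'_t\}$, because $w_{t,a}$ is nonincreasing in $a$. By the chain rule and \eqref{eq:incr}, the expected sum of $1-c^\pi_{j,t,a}$ over this set is $r_{N_j}(v')-r_{N_j}(u)$. Summing over $j$, using \eqref{eq:rich}, and integrating over $s$, we get
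\[
\sum_{t,\ell}\mu_{t,\ell}\Big[\sum_j\E\, b^\pi_{j,t}(\ell)-\lambda(\ell-u_t)\Big]\ge0
\]
By the minimax theorem, some average $b_{j,t}$ of the functions $b^\pi_{j,t}$ over orderings makes every bracket nonnegative. It has the following properties.
\begin{itemize}
\item[(i)] $b_{j,t}(\ell)\le\ell-u_t$, and $\sum_j\E\, b_{j,t}(\ell)\ge\lambda(\ell-u_t)$.
\item[(ii)] For each fixed $v'\ge u$, the quantity $2^{-(|v'|-|u|)+\sum_tb_{j,t}(v'_t)}$ sums to at most one over the values of $N_j^u$ that have a given $N_j^{v'}$.
\item[(iii)] $\E\, 2^{b_{j,t}(\ell)-b_{j,t}(\ell')}\le1$ for $\ell\le\ell'$.
\end{itemize}
For a single ordering, (ii) follows by summing a product of conditional probabilities over its digits in reverse order. The expectation in (iii) is the probability of the support of $N_j^u$ under the law in which the digits $(t,a)$ with $\ell\le a<\ell'$ are replaced by fair bits. Both properties pass to averages by the convexity of the exponential.

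\emph{Step 2: Sampling the receivers.} Let $B_t(\ell)=\sum_{j\in S}b_{j,t}(\ell)$, and let $\rho_t\ge0$ be the maximum of $b_{j,t}(\ell)-b_{j,t}(\ell')$ over all $j$ and $\ell\le\ell'$. By (iii), $\E\rho_t\le\log(K(L+1)^2)$.

Let $m\le L-u_t$ be a power of two. The variables $\mathbf 1\{j\in S\}\,b_{j,t}(u_t+m)^+/m$ are independent and lie in $[0,1]$. By (i), their sum has mean at least $q\lambda=32$. By the Chernoff bound, the event $\mathcal B_{t,m}$ that this sum is below $16$ has probability at most $e^{-4}$. For $m\le\ell-u_t<2m$ we have $b_{j,t}(\ell)\ge b_{j,t}(u_t+m)^+-2\rho_t$, and hence
\[
8(\ell-u_t)-B_t(\ell)\le16m\,\mathbf 1\{\mathcal B_{t,m}\}+2K\rho_t
\]
The powers of two up to $\sigma_t-u_t$ sum to at most $2(\sigma_t-u_t)$, and $\sigma$ is independent of $(S,N_1,\ldots,N_K)$. Therefore,
\begin{equation}
\E\sum_t\max_{u_t\le\ell\le\sigma_t}\big[8(\ell-u_t)-B_t(\ell)\big]\le32e^{-4}\,\E\big[|\sigma|-|u|\big]+O(n\log L) \label{eq:sample}
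\end{equation}

\emph{Step 3: A confusion reveals the gains.} Put $\delta=X-X'$ and $V=|v|-|u|$. For $j\in S$, put $N'_j=\bar Y_j-\fl{\gamma_jX'}$. Then $(\sigma,S,N'_S)$ has the same law as $(\sigma,S,N_S)$, and
\begin{equation}
|N'_{j,t}-N_{j,t}-\gamma_{j,t}\delta_t|<1 \label{eq:coll}
\end{equation}
Let $b'_{j,t}$ and $B'_t$ denote $b_{j,t}$ and $B_t$ evaluated at $N'_S$. We condition on the value of $S$, and bound the information about $\gamma_S$ in
\[
\Omega=\big(N_S,\ v,\ \delta^u,\ (N_j'^u)_{j\in S}\big)
\]
from both sides. First, $I(\gamma_S;N_S)=0$, $H(v)\le n\log(L+1)$, and $H(\delta^u\mid v)\le\E V+n$. By \eqref{eq:coll}, each entry of $N_j'^v$ takes at most three values given $(N_j,v)$. By (ii) and Gibbs' inequality, $H(N_j'^u\mid N_j'^v,v)\le\E[V-\sum_tb'_{j,t}(v_t)]$. Thus,
\begin{equation}
I(\gamma_S;\Omega)\le(|S|+1)\,\E V-\E\sum_tB'_t(v_t)+O(n\log L) \label{eq:up}
\end{equation}

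On the other hand, suppose that $v_t>u_t$. Then $|\delta_t|\ge2^{v_t-1}$, and so $\hat\delta_t=2^{u_t}\delta^u_t$ satisfies $|\hat\delta_t|\ge2^{v_t-1}$. By \eqref{eq:coll}, $\Omega$ determines $\gamma_{j,t}\hat\delta_t$ to within $\pm3\cdot2^{u_t}$. It therefore confines $\gamma_{j,t}$ to an interval of length $12\cdot2^{u_t-v_t}$. Hence $\Omega$ confines $\gamma_S$ to a set whose $Q$-probability is at most $(12f)^{n|S|}2^{-|S|V}$. With $\Delta_S=D(P_{\gamma_S}\|Q_S)$, this gives
\begin{equation}
I(\gamma_S;\Omega)+\Delta_S=\E\, D(P_{\gamma_S|\Omega}\|Q_S)\ge|S|\,\E V-O(n) \label{eq:low}
\end{equation}

We now combine \eqref{eq:up} and \eqref{eq:low}, and average over $S$. Since $Q$ is a product law, $\Delta_S$ is at most the sum over $j\in S$ of the terms in the chain rule for $\Delta$. Hence $\E\Delta_S\le q\Delta$, and
\[
\E\sum_tB'_t(v_t)\le\E V+q\Delta+O(n\log L)
\]
Since $v\le\sigma$, applying \eqref{eq:sample} to $N'_S$ shows that the left side is at least $8\E V-32e^{-4}\E[|\sigma|-|u|]-O(n\log L)$. The lemma follows from $\frac{32}7<5$ and $\frac{32}7e^{-4}<\frac1{10}$.
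\end{proof}

\subsection{Leakage Penalty}

The next lemma states that entropy placed above $u$ leaks to the receivers about $\lambda$ times over. The transmitter can escape this only through $\Delta$, that is, only if its gains are atypical for the interference that it faces.

\begin{lemma}\label{lem:leak}
Under \eqref{eq:rich}, for every resolution $w$,
\begin{equation}
H(X^u\mid X^w,\gamma)\le\frac{54}\lambda\sum_{j=1}^KI(X;\bar Y_j\mid X^w,\gamma)+\frac{34\Delta}\lambda+o(nL)
\end{equation}
\end{lemma}

\begin{proof}
Let $C=(X^w,\gamma)$ and $\eta=H(X^u\mid C)$. The error term in Lemma~\ref{lem:conf} is proportional to the volume $|\sigma|-|u|$, which may be much larger than $\eta$. We therefore split $X^u$ into layers of comparable entropy density.

For each fixed $v\ge u$, define $\iota(v)=-\log P(X^u\mid X^v,C)$, evaluated at the realization. It is nonnegative and nondecreasing in $v$. Also $\E\,\iota(\bL)=\eta$, because $C$ determines $X^\bL$. Let $\theta_p=2^{1-p}$ and $p^*=\lceil\log L\rceil+1$. Put $\sigma_0=u$. For $p\ge1$, let $\sigma_p$ attain
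\[
M_p=\max_{v\ge u}\big[\iota(v)-\theta_p(|v|-|u|)\big]\in[0,\iota(\bL)]
\]
with ties broken by a fixed rule. Since $M_{p+1}\ge M_p+\frac12\theta_p(|\sigma_p|-|u|)$, we have
\begin{equation}
\sum_{p\ge1}\theta_p\,\E\big[|\sigma_p|-|u|\big]\le2\eta \label{eq:vol}
\end{equation}
For $v'\ge\sigma_p$, the difference $\iota(v')-\iota(\sigma_p)$ is a code length for $X^{\sigma_p}$ given $(X^{v'},C)$. By maximality it is at most $\theta_p(|v'|-|\sigma_p|)$. Hence, for any random resolution $v'\ge\sigma_p$,
\begin{equation}
H(X^{\sigma_p}\mid X^{v'},\sigma_p,v',C)\le\theta_p\,\E\big[|v'|-|\sigma_p|\big] \label{eq:dens}
\end{equation}
This also holds for $p=0$, by counting.

Let $T_p=(\sigma_p,X^{\sigma_p})$ and $\mathcal O=(C,S,\bar Y_S)$. For $0\le p<p^*$, take $X'$ and $v$ from Lemma~\ref{lem:conf} with $\sigma=\sigma_{p+1}$, and let $v'=\max(\sigma_p,v)$. Given $(X',\sigma_p,v)$, each entry of $X^{v'}$ takes at most three values, and $|v'|-|\sigma_p|\le|v|-|u|$. By conditional independence and \eqref{eq:dens},
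\begin{align*}
H(T_p\mid T_{p+1},\mathcal O)&=H(T_p\mid T_{p+1},\mathcal O,X')\le\theta_p\,\E\big[|v|-|u|\big]+O(n\log L)\\
&\le\frac{5\theta_p\Delta}\lambda+\frac{\theta_{p+1}}5\,\E\big[|\sigma_{p+1}|-|u|\big]+O(n\log L)
\end{align*}
Moreover, \eqref{eq:dens} with $v'=\bL$ gives $H(T_{p^*}\mid C)\le\theta_{p^*}nL+O(n\log L)=O(n\log L)$. Adding these bounds, and using \eqref{eq:vol} and $\sum_{p\ge0}\theta_p=4$, we obtain
\[
H(X^u\mid\mathcal O)\le\frac{20\Delta}\lambda+\frac25\eta+o(nL)
\]
Finally, the outputs are independent given $(X,\gamma)$, so that
\[
\eta-H(X^u\mid\mathcal O)\le I(X;\bar Y_S\mid C,S)\le\frac{32}\lambda\sum_jI(X;\bar Y_j\mid C)
\]
Adding the last two inequalities and dividing by $\frac35$ completes the proof.
\end{proof}

\section{Fading Networks}

In this section, we determine the order of growth of the d.o.f.\ and the secure d.o.f., as stated in the following theorem. The converse follows from Lemmas~\ref{lem:room} and \ref{lem:leak}. The achievability uses two alignment schemes, one for each term.

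\begin{theorem}\label{thm:main}
Let $K\ge2$ and $\phi\ge0$.
\begin{itemize}
\item[(a)] Under nested knowledge, and hence under local knowledge,
\[
D_\Sigma\le108\log K+17\sqrt\phi
\]
\item[(b)] Under nested knowledge, $D_{s,\Sigma}\ge Kx-2$ for every $x\in(0,1)$ with $x<(1-x)^{K-1}$. In particular, $D_{s,\Sigma}\ge(1-o(1))\ln K$.
\item[(c)] Under local knowledge, and hence under nested knowledge,
\[
D_{s,\Sigma}\ge\tfrac12\min(K,\sqrt\phi)-3
\]
\end{itemize}
Consequently, for large $K$ and uniformly in $\phi\le K^2$, both $D_\Sigma$ and $D_{s,\Sigma}$ are $\Theta(\log K+\sqrt\phi)$ under nested knowledge. The same holds under local knowledge when $\phi\ge\log^2K$.
\end{theorem}

\subsection{Converse}

For $i=1,\ldots,K+1$, define
\[
E_i=(F,\bg_1,\ldots,\bg_{i-1}),\qquad N_{j,i}=\sum_{l<i}\fl{g_{jl}X_l}
\]
Let $r_{j,i}$ be the room of the conditional law of $N_{j,i}$ given $E_i$. We track the potential
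\begin{equation}
\Psi_i(\lambda)=\min_v\Big[\sum_jr_{j,i}(v)+\lambda(nL-|v|)\Big] \label{eq:pot}
\end{equation}
which is a function of $E_i$. Taking $v=0$ shows that $0\le\Psi_i(\lambda)\le\lambda nL$.

The difference $Y_j-N_{j,K+1}$ is $Z_j$ plus a vector with entries in $[0,K)$. Replacing $Y_j$ by $N_{j,K+1}$ therefore loses at most $\frac n2\log(1+K^2)$ bits. Given $(G,F)$, the transmitters after $i$ only add independent noise. By Fano's inequality, if the error probability is $\epsilon$, then
\begin{equation}
(1-\epsilon)nR_{ji}\le I(W_{ji};N_{j,i+1}\mid E_i,\bg_i)+O(n) \label{eq:fano}
\end{equation}

We now fix $i$ and condition on the value of $E_i$. Each $N_{j,i}$ is then independent of $\bg_i$, of $X_i$, and of the messages of transmitter $i$. Each term in \eqref{eq:fano} involves only one receiver, so we may replace $N_{1,i},\ldots,N_{K,i}$ by independent vectors with the same marginals. We are then in the setting of Section~3, with $X=X_i$, $\gamma=\bg_i$, and $\Delta=\Delta_i=D(P_{\bg_i|E_i}\|Q)$. Since the $\bg_i$ are independent,
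\begin{equation}
\sum_i\E\Delta_i=\sum_iI(\bg_i;F\mid\bg_1,\ldots,\bg_{i-1})=I(F;G) \label{eq:budget}
\end{equation}

Let $\lambda_0=32+\sqrt{68\phi}$ and $\lambda_s=2^s\lambda_0$, and let $m\ge0$ be the least integer with $\lambda_m\ge K$. Let $u_s$ be a minimizer in \eqref{eq:pot} for $\lambda=\lambda_s$. By minimality, $(u_s,\lambda_s)$ satisfies \eqref{eq:rich}. By \eqref{eq:incr}, we can take $u_m=\bL$. Lemma~\ref{lem:room}, together with the use of $u_s$ as a candidate in $\Psi_{i+1}(\lambda_s)$, gives
\begin{equation}
\Lambda_s:=\sum_jI(X;\bar Y_j\mid X^{u_s},\gamma)\le\Psi_i(\lambda_s)-\E\big[\Psi_{i+1}(\lambda_s)\mid E_i\big]+2Kn \label{eq:drop}
\end{equation}
The messages are independent, so that
\begin{align}
\sum_jI(W_{ji};\bar Y_j\mid\gamma)&\le\sum_jI(W_{ji};X^{u_0}\mid\gamma)+\Lambda_0\le H(X^{u_0}\mid\gamma)+\Lambda_0\nonumber\\
&\le H(X^\bL\mid\gamma)+\sum_{s=1}^mH(X^{u_{s-1}}\mid X^{u_s},\gamma)+\Lambda_0\nonumber\\
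&\le H(X^\bL\mid\gamma)+\sum_{s=1}^m\frac{54\Lambda_s+34\Delta_i}{\lambda_{s-1}}+\Lambda_0+o(nL) \label{eq:one}
\end{align}
where \eqref{eq:one} is due to Lemma~\ref{lem:leak} with $u=u_{s-1}$ and $w=u_s$.

Next, we average over $E_i$ and sum over $i$. By the power constraint, the entries of $X_i^\bL$ have average second moment at most 4, so $H(X_i^\bL)=O(n)$. The right side of \eqref{eq:drop} telescopes to at most $\lambda_snL+O(n)$. Using \eqref{eq:fano} and \eqref{eq:budget}, dividing by $nL$, and letting $P\to\infty$, we get
\[
D_\Sigma\le\lambda_0+108m+\frac{68\phi}{\lambda_0}\le32+108m+17\sqrt\phi
\]
Either $m=0$ or $m<\log K-4$. In both cases $32+108m\le108\log K$, which proves part (a).

\subsection{Achievable Scheme without Shared Information}

Both of our schemes are inner codes over blocks of $\ell$ channel uses. Each active user $i$ sends a linear function of a vector $V_i$ of i.i.d.\ Gaussian symbols. The coefficients are bounded uniformly in $P$, and the variance is a small constant times $P$. An inactive user has an empty $V_i$. The following lemma, proved in the Appendix, supplies the outer code.

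\begin{lemma}\label{lem:outer}
Suppose that, as $P\to\infty$,
\[
I(V_i;Y_i\mid G)\ge(d\ell-o(1))\tfrac12\log P,\qquad I(V_A;Y_j\mid V_j,G)\le(|A|\beta\ell+o(1))\tfrac12\log P
\]
for every active user $i$, every receiver $j$, and every nonempty set $A$ of active users with $j\notin A$. Then all active users simultaneously achieve $d-\beta$ secure d.o.f.
\end{lemma}

We will use the fact that a matrix whose entries are polynomials in the gains has its maximal rank with probability one. In particular, distinct monomials evaluated at no fewer independent random points than there are monomials give a matrix of full column rank.

To prove part (b), we may assume that $x$ is rational. Choose $x'>x$ such that $x<(1-x')^{K-1}$. A \emph{frame} of level 0 is one channel use, and a frame of level $i$ consists of $m_i$ frames of level $i-1$. A block is a frame of level $K$. For a frame $\omega$ of level $i-1$, let $z_i(\omega)$ list all cross gains $g_{jl}(t)$ with $l\le i$, $j\ne l$ and $t\in\omega$. Its length $e_i$ depends only on $m_1,\ldots,m_{i-1}$. We take $m_i=p_i^{e_i}/x$, where $p_i$ is a large multiple of the numerator of $x$, chosen after $p_1,\ldots,p_{i-1}$.

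In each frame of level $i$, transmitter $i$ uses fresh symbols $V_{\tau,\alpha}$. In position $\tau$ of the subframe $\omega$, it sends
\begin{equation}
\sum_{\alpha\in\{0,\ldots,p_i-1\}^{e_i}}z_i(\omega)^\alpha\,V_{\tau,\alpha}
\end{equation}
This requires only nested knowledge. The precoding matrix $\Pi_i$ for a block has $x\ell$ columns and full column rank.

For a set $B$ of users with $j\notin B$, let $c_j(B)\ell$ be the codimension of the span of their signals at receiver $j$. We claim that
\begin{equation}
(1-x')^{|B|}\le c_j(B)\le(1-x)^{|B|} \label{eq:codim}
\end{equation}
We prove this by induction on the level $i$, for the users in $B\cap\{1,\ldots,i\}$ and one frame of level $i$. If $i\notin B$, the relative codimension does not change. Let $i\in B$, and let $r$ be the codimension in a subframe $\omega$. By Cramer's rule, the span in $\omega$ is the kernel of a matrix $\Gamma(z_i(\omega))$ with $r$ rows and polynomial entries. These entries have degree at most some $d_0$, which is independent of $p_i$, $j$ and $B$.

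Apply this matrix in every subframe, which leaves $rm_i$ outputs. The contribution of transmitter $i$ to each of the $r$ rows is a polynomial in $z_i(\omega)$. This polynomial is the same for all $\omega$, and has degree at most $p_i+d_0$ in each variable. Transmitter $i$ therefore occupies at most $r(p_i+d_0+1)^{e_i}$ dimensions, which is at most $x'rm_i$ for large $p_i$. On the other hand, some $r$ columns of $\Gamma$ are linearly independent with probability one. The symbols in these $r$ positions $\tau$ are mapped injectively, so transmitter $i$ occupies at least $rp_i^{e_i}=xrm_i$ dimensions. This proves \eqref{eq:codim}.

We next show that receiver $j$ can recover its own symbols. Let $\Gamma_j$ be a matrix whose kernel is the span of all interference at receiver $j$ in a block. By \eqref{eq:codim}, its rank exceeds $x\ell$. Consider the two matroids on the $\ell$ channel uses given, with probability one, by the columns of $\Gamma_j$ and by the rows of $\Pi_j$. Channel uses are indexed by $\prod_i\{1,\ldots,m_i\}$. Permuting the values of any one coordinate only relabels the gains and the symbols. Both matroids are therefore invariant under a transitive group. By averaging over the translates of a basis, every set $T$ of channel uses has rank at least $x|T|$ in each of them.

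By the matroid intersection theorem \cite{edmonds}, the largest common independent set of two matroids with rank functions $\mathrm{rk}_1$ and $\mathrm{rk}_2$ has size $\min_T[\mathrm{rk}_1(T)+\mathrm{rk}_2(T^c)]$. Hence there is a common independent set of size $x\ell$. If $g_{jj}$ is replaced by the indicator of this set, then $\Gamma_j\,\mathrm{diag}(g_{jj})\,\Pi_j$ has full column rank. The direct gains occur in neither $\Gamma_j$ nor $\Pi_j$, so the rank is also full for almost all $g_{jj}$.

Each mutual information in Lemma~\ref{lem:outer} is the expectation of a difference of two log-determinants. By dominated convergence, its ratio to $\frac12\log P$ tends to the corresponding difference of ranks. Thus we can take $d=x$. By \eqref{eq:codim}, the difference of ranks for a set $A$, divided by $\ell$, is at most
\[
(1-x)^{K-1-|A|}-(1-x')^{K-1}\le\frac{|A|}{K-1}+K(x'-x)
\]
where we used the convexity of $a\mapsto(1-x)^{K-1-a}$. Letting $x'\to x$, Lemma~\ref{lem:outer} gives $D_{s,\Sigma}\ge Kx-\frac K{K-1}\ge Kx-2$. For fixed $\epsilon\in(0,1)$, the choice $x=(1-\epsilon)\frac{\ln K}K$ gives $(1-x)^{K-1}=K^{-1+\epsilon+o(1)}>x$ for large $K$. This proves part (b).

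\subsection{Achievable Scheme with Shared Information}

Let $k=\min(K,\fl{\sqrt\phi})$. We may assume that $k\ge2$, and we activate only $k$ users. Let $z(t)$ list the $e=k(k-1)$ cross gains among them. Let $\hat z(t)$ be obtained by rounding each entry toward zero to a multiple of $P^{-1/2}$, and take $F=(\hat z(t))_t$. Then $H(F)\le ne\log(2\sqrt P+1)$, which is admissible since $e\le\phi$. Over $\ell=p^e+(p+1)^e$ channel uses, each active user sends
\begin{equation}
X_i(t)=\sum_{\alpha\in\{0,\ldots,p-1\}^e}\hat z(t)^\alpha\,V_{i,\alpha}
\end{equation}
Replacing $\hat z$ by $z$ changes each input by a term whose variance is bounded independently of $P$. After this replacement, receiver $i$ sees its own symbols along the monomials $g_{ii}z^\alpha$. It sees all interference along the monomials $z^{\alpha'}$ with $\alpha'\in\{0,\ldots,p\}^e$. These $\ell$ monomials are distinct, so they form an invertible matrix over the block. For almost every $G$, receiver $i$ can therefore estimate $V_i$ with a mean square error that is bounded in $P$. By Fatou's lemma, we can take $d=p^e/\ell$ in Lemma~\ref{lem:outer}.

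Now fix any receiver $j$, active or not. By symmetry, $I(V_A;Y_j\mid V_j,G)$ depends only on $|A|$. It is convex in $|A|$, because the $V_i$ are independent. Its largest value is at most $\frac\ell2\log(1+kP)$, and is attained at some $|A|\ge k-1$. Hence we can take $\beta=\frac1{k-1}$. Letting $p\to\infty$ gives
\[
D_{s,\Sigma}\ge\frac k2-\frac k{k-1}\ge\frac k2-2
\]
which proves part (c) and completes the proof of Theorem~\ref{thm:main}.

\section{Interference Channel with Constant Gains}\label{sec:const}

Lemma~\ref{lem:conf} uses the fresh randomness of the gains in every channel use, which is absent when the gains are drawn once, as in \cite{onehop,unified}. In this section, we show that local knowledge nevertheless rules out linear growth.

\begin{theorem}\label{thm:const}
Let the sequences $(g_{ji}(t))_t$ be i.i.d.\ across the links $(j,i)$, with arbitrary dependence in time. In particular, the gains may be constant. Under local knowledge with no shared information, the $K$-user interference channel has at most $2\sqrt K+2$ sum d.o.f., with or without secrecy constraints.
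\end{theorem}

\subsection{Converse}

We may assume that $K\ge4$. Let $c=\frac n2\log(1+K^3P)$ and $s=\fl{\sqrt K}$. For a set $A$ of users, let
\[
Y_{j,A}=\sum_{l\in A}g_{jl}X_l+Z_j,\qquad f_j(A)=h(Y_{j,A}\mid G)-h(Z_j)\in[0,c]
\]
For $k\notin A$, the increment $f_j(A\cup\{k\})-f_j(A)=I(X_k;Y_{j,A\cup\{k\}}\mid G)$ is nonincreasing in $A$, by data processing (see \cite{madiman}). If the users other than $j$ are added in a uniformly random order, the expected increments are therefore nonincreasing. The $(K-s)$th expected increment is then at most $c/(K-s)$.

Fix a set $T$ of $s+1$ users. Given the gains of the transmitters outside $T$, let $(N_j)_{j\in T}$ be independent, with $N_j$ distributed as $Y_{j,T^c}$. For each $k\in T$, the vector $(g_{jk})_{j\in T}$ is independent of these variables, and its law does not depend on $k$. We can therefore couple the transmitters in $T$ so that this vector equals the same $(\gamma_j)_{j\in T}$ for all $k$. Their messages, private randomness and remaining gains stay independent. Under local knowledge, the coupling preserves the joint law of any single transmitter $k\in T$ with any single $N_j$.

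Let $\tilde G$ denote all gains in the coupled system, and put
\[
U_j^{(k)}=\gamma_jX_k+N_j,\qquad X=\sum_{k\in T}X_k,\qquad U_j=\gamma_jX+N_j
\]
Removing the other transmitters in $T$ can only help receiver $k$. By Fano's inequality,
\begin{align*}
(1-\epsilon)nR_k-1&\le I(X_k;U_k^{(k)}\mid\tilde G)\\
&\le\sum_{j\in T\setminus k}I(X_k;U_j^{(k)}\mid\tilde G)+h\big(U_k^{(k)}\mid U^{(k)}_{T\setminus k},\tilde G\big)-h(N_k\mid\tilde G)
\end{align*}
The $j$th term in the sum equals $f_j(T^c\cup\{k\})-f_j(T^c)$. Moreover,
\[
h\big(U_k^{(k)}\mid U^{(k)}_{T\setminus k},\tilde G\big)=h\big(U_k\mid U_{T\setminus k},X_{T\setminus k},\tilde G\big)\le h\big(U_k\mid(U_j)_{j\in T,\,j<k},\tilde G\big)
\]
By the chain rule, the differences of entropies sum over $k\in T$ to at most $I(X;U_T\mid\tilde G)$. This is at most $c$, since $X$ has power at most $K^2P$ and each $N_j$ contains independent unit Gaussian noise. Averaging over a uniformly random $T$, we get
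\[
\frac{s+1}K\sum_{k=1}^K\big[(1-\epsilon)nR_k-1\big]\le c+\frac{s(s+1)}{K-s}\,c
\]
Letting $P\to\infty$, the sum d.o.f.\ is at most $\frac K{s+1}+\frac{Ks}{K-s}\le2\sqrt K+2$, which proves Theorem~\ref{thm:const}.

\section{Conclusion}

We showed that the linear growth of the d.o.f.\ and the secure d.o.f.\ of one-hop fading networks depends on global channel knowledge. Apart from a logarithmic term, the sum d.o.f.\ grows as the square root of the rate at which channel information is shared, however that information is chosen. Under nested knowledge we found the exact order $\log K+\sqrt\phi$, and confidentiality does not change it.

Our results give orders of growth, and the constants in Theorem~\ref{thm:main}(a) are too large to be informative for small networks. Two questions about the order remain open. Under local knowledge with $\phi=0$, the sum d.o.f.\ is at least $\frac{2K}{K+1}$ \cite{lth} and at most $O(\log K)$, and we do not know whether it is bounded. Theorem~\ref{thm:main}(b) shows that a proof of boundedness must distinguish local from nested knowledge. For constant gains, we have no lower bound that matches Theorem~\ref{thm:const}.

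\appendix
\section{Proof of Lemma~\ref{lem:outer}}

We use the standard random binning and soft covering argument; see \cite{koy,hk}. Fix $P$, and choose rates per block such that $R+R'<I(V_i;Y_i\mid G)$ and $|A|R'>I(V_A;Y_j\mid V_j,G)$ for all relevant $i$, $j$ and $A$. By hypothesis, this is possible with $R=((d-\beta)\ell-o(1))\frac12\log P$. Over $n'$ blocks, each active user draws $2^{n'(R+R')}$ i.i.d.\ codewords for $V_i$. They are indexed by the message and by a uniform private index of rate $R'$. Averaged over the codebooks, the other users send i.i.d.\ sequences. The error probability therefore vanishes as $n'\to\infty$, by the point-to-point coding theorem.

Fix a receiver $j$, and give it $O=(Y_j,V_j,G)$ for all $n'$ blocks. Let $W$ and $\mathcal C$ denote the messages and codebooks of the other active users. Let $p$ denote densities under i.i.d.\ inputs, and put $i_A=\log\frac{p(O|V_A)}{p(O)}$. The average leakage is at most $\E\log\frac{p(O|W,\mathcal C)}{p(O)}$. We group the tuples of private indices by the set $A$ of users whose index is the true one. Applying Jensen's inequality to the codewords that were not sent, we bound the leakage by
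\[
\E\log\Big(1+\sum_{A\ne\emptyset}2^{\,i_A-n'|A|R'}\Big)\le K+\sum_{A\ne\emptyset}\E\big[(i_A-n'|A|R')^+\big]
\]
Each $i_A$ is a sum of $n'$ i.i.d.\ integrable terms whose mean is less than $|A|R'$. The right side is therefore $o(n')$, by the law of large numbers in $L^1$. We choose the symbol variance so that the expected total power is at most $P/4$. By Markov's inequality, some realization of the codebooks meets the power, reliability and secrecy requirements together.

\end{document}
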